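\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the quenched local limit theorem for balanced
random walks in a time-dependent environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the quenched local central limit theorem of Deuschel
and Guo for random walks in a balanced, uniformly elliptic, space-time ergodic
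environment on $\Z^d$. The transition kernel is studied only as a function of
its starting point, so that the adjoint Harnack inequality, boundary estimates
and volume doubling are not needed. The inputs are the existence of the
invariant measure, the central limit theorem and the ergodic theorem. All
regularity estimates are proved from scratch.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $d\ge2$ and $\kappa\in(0,1)$. An \emph{environment} $\omega$ prescribes a
jump rate $\omega_t(x,y)$, measurable in $t\in\R$, for each ordered pair of
neighbors $x,y\in\Z^d$. We work in the set $\Omega_\kappa$ of environments that
are \emph{balanced} and \emph{uniformly elliptic}:
\[
\omega_t(x,x+e_i)=\omega_t(x,x-e_i)=:a_i(x,t)\in[\kappa,1/\kappa]
\qquad\text{for all }x,\ t\text{ and }1\le i\le d.
\]
Points of $\Z^d\times\R$ are written $\hat x=(x,t)$, $\hat y=(y,s)$ and
$\hat 0=(0,0)$. Under the \emph{quenched law} $P_\omega^{\hat x}$, the process
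$\hat X_\tau=(X_\tau,t+\tau)$, $\tau\ge0$, starts from $\hat x$ and has
generator
\[
\cL_\omega u=\partial_tu+\sum_{i=1}^da_i\nabla_i^2u,\qquad
\nabla_i^2u(x,t)=u(x+e_i,t)+u(x-e_i,t)-2u(x,t).
\]
Its transition kernel is
$p^\omega(\hat x,\hat y)=P_\omega^{\hat x}(X_{s-t}=y)$, $t\le s$. The total
jump rate is at most $\gamma:=2d/\kappa$, so following one shortest path gives
\begin{equation}\label{eq:path}
p^\omega(x,t;y,t+\tau)\ge e^{-\gamma\tau}(\kappa\tau)^k/k!,
\qquad k=|x-y|_1.
\end{equation}
The shifts act by $(\theta_{x,t}\omega)_s(y,z)=\omega_{t+s}(x+y,x+z)$, and this
action is understood to be jointly measurable.

\medskip
\noindent\textbf{Assumptions:} \emph{the environment has a law $\PP$ on
$\Omega_\kappa$ which is stationary and ergodic under the space-time shifts.}
\medskip

Our starting point is the following result of Deuschel, Guo and Ram\'irez; see
also \cite[Theorem~1]{DG}. It supplies the two objects that appear in the
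statement of the local limit theorem.

\begin{theorem}[{\cite[Theorem~1.2]{DGR}}]\label{thm:clt}
Under these assumptions the following hold.
\begin{enumerate}[(a)]
\item The process $(\theta_{\hat X_\tau}\omega)_{\tau\ge0}$, with
$\hat X_0=\hat0$, has a unique invariant probability measure $\QQ\ll\PP$.
\item There is a deterministic positive definite matrix $\Sigma$ such that, for
$\PP$-a.e.\ $\omega$, the law of $X_\tau/\sqrt\tau$ under $P_\omega^{\hat0}$
converges weakly to $N(0,\Sigma)$ as $\tau\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
For environments that do not depend on time, Theorem~\ref{thm:clt} is due to
Lawler \cite{Law}, and its counterpart for diffusions to Papanicolaou and
Varadhan \cite{PV}. Uniform ellipticity was later relaxed in \cite{GZ,BD}.
\end{remark}

\begin{remark}\label{rm:rho}
Put $\rho=\mathrm d\QQ/\mathrm d\PP$ and
$\rho_\omega(\hat x)=\rho(\theta_{\hat x}\omega)$. We use two routine facts,
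which are checked in the Appendix. For $\PP$-a.e.\ $\omega$:
\begin{enumerate}[(i)]
\item $\rho_\omega$ has a version that is positive and continuous in time. This
version, which we always use, satisfies
\begin{equation}\label{eq:inv}
\rho_\omega(y,s)=\sum_x\rho_\omega(x,t)\,p^\omega(x,t;y,s)
\qquad\text{for all }y\text{ and all }t<s.
\end{equation}
\item Let
$\nu_r(\mathrm dz,\mathrm dt)
=r^{-d}\sum_x\rho_\omega(x,r^2t)\,\delta_{x/r}(\mathrm dz)\dd t$.
For every bounded box $I\subset\R^d\times\R$, the mass $\nu_r(I)$ converges to
the volume of $I$ as $r\to\infty$.
\end{enumerate}
\end{remark}

Let $p_t^\Sigma(z)$ be the density of $N(0,t\Sigma)$, let $\floor z\in\Z^d$ be
the coordinatewise integer part of $z\in\R^d$, and define the \emph{heat
kernel}
\[
q^\omega(\hat x,\hat y)=p^\omega(\hat x,\hat y)/\rho_\omega(\hat y).
\]
Our aim is a new proof of the local limit theorem (LLT) of Deuschel and Guo
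\cite[Theorem~4]{DG}.

\begin{theorem}[LLT]\label{thm:llt}
For $\PP$-a.e.\ $\omega$ and every $T>0$,
\[
\lim_{n\to\infty}\ \sup_{x\in\R^d,\;t>T}
\bigl|n^dq^\omega(\hat0;\floor{nx},n^2t)-p_t^\Sigma(x)\bigr|=0.
\]
\end{theorem}

The proof in \cite{DG} follows the scheme of Barlow and Hambly \cite{BH}, in
which the central limit theorem is combined with continuity of the heat kernel
in its \emph{endpoint}. In that variable $q^\omega$ solves an adjoint equation
which is neither balanced nor uniformly elliptic. Deuschel and Guo prove a
Harnack inequality for this equation, building on Bauman \cite{Bau} and
Escauriaza \cite{Esc}; see \cite{Mus} for static walks. Their route passes
through volume doubling for hitting measures and for $\rho_\omega$, reverse
H\"older and $A_p$ inequalities, the Harnack inequality for $\cL_\omega$, a
Carleson estimate, and elliptic-type and boundary Harnack inequalities. None of
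these results is used below. Nor do we reprove the adjoint Harnack inequality
or the two-sided Gaussian bounds of \cite{DG}: the point is that the LLT does
not require them.

The idea is never to compare two different endpoints. Fix $\hat y=(y,s)$ and
put $u=p^\omega(\cdot,\hat y)$. By the Markov property and \eqref{eq:inv},
\begin{equation}\label{eq:ratio}
q^\omega(\hat0,\hat y)
=\frac{\sum_xp^\omega(\hat0;x,t)\,u(x,t)}{\sum_x\rho_\omega(x,t)\,u(x,t)},
\qquad 0<t<s.
\end{equation}
The same function $u$ is integrated against two measures, and after rescaling
both have known weak limits: a Gaussian measure and Lebesgue measure. It
therefore suffices to show that $u$, suitably normalized, is equicontinuous on
the diffusive scale and concentrates near $y$ when $t/s$ is close to $1$. These
are properties of a solution of $\cL_\omega u=0$ in the whole space.

To state the estimate that gives concentration, write $|x|$ for the Euclidean
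norm and set
\[
B_r(x)=\{y\in\Z^d:|y-x|\le r\},\qquad
D_r(\hat x)=B_r(x)\times[t-3r^2,t-2r^2].
\]
The center is omitted when it is the origin. Constants $C,c\in(0,\infty)$
depend only on $(d,\kappa)$ and may change at each occurrence. The following
estimate is deterministic.

\begin{theorem}[Kernel estimate]\label{thm:kernel}
There are $c_0\in(0,1)$ and $K\ge4$, depending only on $(d,\kappa)$, with the
following property. Let $\omega\in\Omega_\kappa$, $\hat y=(y,s)$ and
$m(r)=\min_{D_r(\hat y)}p^\omega(\cdot,\hat y)$. Then for all $r\ge1$ and
$x\in\Z^d$,
\begin{align}
m(2r)&\ge c_0\,m(r),\label{eq:min}\\
p^\omega(x,s-r^2;\hat y)&\le Ce^{-|x-y|/r}\,m(Kr).\label{eq:kernel}
\end{align}
\end{theorem}

\begin{remark}
The closest earlier argument known to us is that of Armstrong, Fehrman and Lin
\cite{AFL}, for diffusions in a static environment with finite range of
dependence. They also view the kernel as a function of its starting point, and
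they identify its limiting mass with the invariant density. Their proof uses
quantitative homogenization and gives a rate, beyond a random time that depends
on the endpoint. Under ergodicity alone no rate is available, and our
uniformity in the endpoint comes from Theorem~\ref{thm:kernel}. In dimension
one, a static LLT was proved by Stenlund \cite{Ste}.

Theorem~\ref{thm:kernel} is a weak form of the Gaussian bounds of
\cite{Esc,DG}; what we add is a direct proof. It plays the fast decay of a tail
against the polynomial decay of a minimum, a mechanism that also drives the
doubling theorem of Safonov and Yuan \cite{SY}. For PDE whose coefficients have
Dini mean oscillation, Gaussian bounds were recently obtained without
normalized adjoint solutions in \cite{KLS,DKL}. Our coefficients have no such
regularity on large scales.
\end{remark}

Section~\ref{sec:harnack} contains a weak Harnack inequality and the
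equicontinuity of solutions. Theorem~\ref{thm:kernel} is proved in
Section~\ref{sec:kernel}, and Theorem~\ref{thm:llt} in Section~\ref{sec:llt}.
Section~\ref{sec:aux}, which depends on no other section, proves three
classical estimates for the walk: an exponential moment bound
(Lemma~\ref{lem:exp}), a lower bound for reaching a ball
(Lemma~\ref{lem:ball}), and an upper bound for the time spent in a small set
(Lemma~\ref{lem:occ}).

\section{A weak Harnack inequality and its consequence}\label{sec:harnack}

In this section $\omega\in\Omega_\kappa$ is arbitrary. For an interval $I$, a
bounded function $u$ on $\Z^d\times I$ is called \emph{caloric on $I$} if
$u(x,t)=E_\omega^{x,t}[u(\hat X_\tau)]$ whenever $\tau\ge0$ and
$t,t+\tau\in I$. Caloric functions are continuous in time, because the rates
are bounded. The kernel $p^\omega(\cdot,\hat y)$ is caloric on $(-\infty,s]$.
For $A\subset\Z^d\times\R$, let $|A|$ denote the product of counting measure
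and Lebesgue measure. We use the cylinders and paraboloids
\[
Q_r(\hat x)=B_r(x)\times[t,t+r^2],\qquad
V_r(\hat x)=\{(y,s):|y-x|^2\le s-t\le r^2\}.
\]

\subsection{A logarithmic weak Harnack inequality}

The next theorem is a weak form of the estimate of Krylov and Safonov
\cite{KS}, which has a power of $\lambda$ in place of $\log\lambda$. See
\cite{KT} for difference operators in discrete time and \cite{Sen} for a recent
proof in the PDE setting. We use a Vitali covering based on paraboloids, in the
spirit of Wang \cite{Wan}, and sum over disjoint level sets as De Giorgi did
\cite{DeG}. Since a logarithm is enough for us, the measure estimate never has
to be iterated.

\begin{theorem}\label{thm:wh}
Let $R\ge1$ and $\hat x=(x,t)$. If $u\ge0$ is caloric on $[t,t+R^2]$ and
$u(\hat x)\le1$, then
\[
|\{u>\lambda\}\cap V_R(\hat x)|\le CR^{d+2}/\log\lambda
\qquad\text{for all }\lambda>1.
\]
\end{theorem}

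\begin{proof}
We may take $\hat x=\hat0$. With $c_0$ from Lemma~\ref{lem:ball}, put
\[
\Lambda=\max(e^\gamma,2/c_0),\qquad F_k=\{u>\Lambda^k\},\qquad
G_k=F_k\setminus F_{k+1}\qquad(k\ge0).
\]
Fix $k$ and $\hat z=(z,s)\in F_{k+1}\cap V_R$. The set
\[
\{(w,t'):\ 0\le t'\le s-|w-z|^2,\ \ u(w,t')\le\Lambda^k\}
\]
is compact and contains $\hat0$. Choose a point of it with the largest time
coordinate, and write this point as $\hat w=(w,s-4r^2)$, $r=r(\hat z)\ge0$.
Then $|w-z|\le2r\le R$. Moreover $r\ge1/2$, since otherwise $w=z$ and
\eqref{eq:path} would give $u(\hat w)\ge e^{-\gamma}u(\hat z)>\Lambda^k$. By
the choice of $\hat w$, we have $D_r(\hat z)\subset F_k$.

Start the walk from $\hat w$ and let $\tau\in[r^2,2r^2]$. By
Lemma~\ref{lem:ball}, $\hat X_\tau\in D_r(\hat z)$ with probability at least
$c_0$. By Markov's inequality, $\hat X_\tau\in F_{k+1}$ with probability at
most $u(\hat w)/\Lambda^{k+1}\le c_0/2$. Hence
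$P_\omega^{\hat w}(\hat X_\tau\in D_r(\hat z)\cap G_k)\ge c_0/2$ for all these
$\tau$, and Lemma~\ref{lem:occ} yields
\begin{equation}\label{eq:density}
|D_r(\hat z)\cap G_k|\ge cr^{d+2}.
\end{equation}

Give $\Z^d\times\R$ the metric $\max(|x-y|,|t-s|^{1/2})$. The set $D_r(\hat z)$
lies in $Q_{2R}$ and in the ball with center $\hat z$ and radius $2r$. As
$\hat z$ varies, these balls cover $F_{k+1}\cap V_R$. By Vitali's covering
lemma we can select disjoint ones, with radii $2r_j$, whose fivefold
enlargements still cover this set. Since $r_j\ge1/2$, the $j$-th enlargement
has measure at most $Cr_j^{d+2}$. By \eqref{eq:density},
\[
|F_{k+1}\cap V_R|\le C\sum_jr_j^{d+2}\le C|G_k\cap Q_{2R}|.
\]
The sets $F_k$ decrease and the sets $G_k$ are disjoint. Summing over
$0\le k<n$ therefore gives $n|F_n\cap V_R|\le CR^{d+2}$. For
$\lambda\ge\Lambda$, take $n=\floor{\log\lambda/\log\Lambda}$. For
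$\lambda<\Lambda$ the claim is trivial.
\end{proof}

\subsection{Equicontinuity}

Continuity follows by the usual decay of oscillation. Our solutions are defined
on the whole lattice, so a tail term appears, as it does for nonlocal
equations.

\begin{corollary}\label{cor:cont}
There is a function $g$ on $(0,1]$, depending only on $(d,\kappa)$, with
$g(0+)=0$ and the following property. If $u$ is caloric on $[t,t+R^2]$,
$0\le u\le1$ and $1\le r\le\eta R$, then
\[
\osc_{Q_r(x,t)}u\le g(\eta)\qquad\text{for every }x\in\Z^d.
\]
\end{corollary}

\begin{proof}
We first find $\delta=\delta(d,\kappa)\in(0,1/4)$ such that, for $r\ge1$,
\begin{equation}\label{eq:drop}
u\text{ caloric on }[0,6r^2],\quad 0\le u\le1
\qquad\Longrightarrow\qquad\osc_{Q_r}u\le1-\delta.
\end{equation}
Passing to $1-u$ if needed, we may assume that $u\ge1/2$ on at least half of
$Z=B_r\times[5r^2,6r^2]$. For $\hat x=(x,t)\in Q_r$ we have
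$Z\subset V_{\sqrt{6r^2-t}}(\hat x)$. If $u(\hat x)\le\delta$, then
Theorem~\ref{thm:wh}, applied to $u/\delta$, gives
$|Z|/2\le Cr^{d+2}/\log(1/(4\delta))$. This is false for small $\delta$. Thus
$u>\delta$ on $Q_r$, which proves \eqref{eq:drop}.

Now let $g(\eta)$ be the supremum of $\osc_{Q_r}u$ over all
$\omega\in\Omega_\kappa$ and all $R,r,u$ as in the statement, with
$(x,t)=\hat0$. The function $g$ is nondecreasing and at most $1$. Let $L\ge3$
and $\eta\le1/L$, and take any such $\omega,R,r,u$. The values of $u$ on
$Q_{Lr}$ lie in a closed interval $J\subset[0,1]$ of length at most $g(L\eta)$.
Let $v$ be the caloric function on $[0,6r^2]$ for which $v(y,6r^2)$ is the
point of $J$ nearest to $u(y,6r^2)$, for every $y$. Then $v$ takes values in
$J$, so $\osc_{Q_r}v\le(1-\delta)g(L\eta)$ by \eqref{eq:drop}. Since $u=v$ on
$B_{Lr}\times\{6r^2\}$, Lemma~\ref{lem:exp} gives $|u-v|\le Ce^{-L}$ on $Q_r$.
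Therefore
\[
g(\eta)\le(1-\delta)g(L\eta)+Ce^{-L}.
\]
Letting $\eta\to0$ gives $\delta g(0+)\le Ce^{-L}$, and $L$ is arbitrary.
\end{proof}

\section{Proof of the kernel estimate (Theorem~\ref{thm:kernel})}
\label{sec:kernel}

\begin{proof}
We may take $\hat y=\hat0$. Put $u=p^\omega(\cdot,\hat0)$, and note that
$m(r)>0$ by \eqref{eq:path}. By Lemma~\ref{lem:ball}, a walk started in
$D_{2r}$ is in $B_r$ at time $-3r^2$ with probability at least $c_0$. This
proves \eqref{eq:min}.

To prove \eqref{eq:kernel} we show that $N(r)\le Cm(Kr)$ for $r\ge1$, where
\[
N(r)=\sup\bigl\{e^{|x|/r}u(x,t):\ x\in\Z^d,\ -4r^2\le t\le-r^2\bigr\}.
\]
Since $e^{|x|/r}u(x,t)\le E_\omega^{x,t}[e^{|X_{-t}-x|/r}]$,
Lemma~\ref{lem:exp} gives $N(r)\le C$. We will find $K$ such that
\begin{equation}\label{eq:recursion}
N(2r)\le\tfrac{c_0}2N(r)+Cm(Kr)\qquad\text{for all }r\ge1.
\end{equation}
This suffices. Indeed, by \eqref{eq:min} the ratio $H(r)=N(r)/m(Kr)$ then
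satisfies $H(2r)\le\frac12H(r)+C$. By \eqref{eq:path} we have $H\le C$ on
$[1,2]$, and so $H\le C$ on $[1,\infty)$.

Let $L,\lambda>1$ be constants to be chosen, and set
\[
K=4L,\qquad Z=B_{Lr}\times[-2r^2,-r^2],\qquad A=Z\cap\{u>\lambda m(Kr)\}.
\]
Pick $\hat x_0=(x_0,t_0)\in D_{Kr}$ with $u(\hat x_0)=m(Kr)$. As
$(K+L)^2\le2K^2-2$, we have $Z\subset V_{\sqrt{-t_0}}(\hat x_0)$.
Theorem~\ref{thm:wh}, applied to $u/m(Kr)$, shows that
\begin{equation}\label{eq:A}
|A|\le C(Lr)^{d+2}/\log\lambda.
\end{equation}
Every $\hat z=(z,t')\in\Z^d\times[-2r^2,-r^2]$ satisfies
\begin{equation}\label{eq:cases}
e^{|z|/(2r)}u(\hat z)
\le\lambda e^{L/2}m(Kr)+N(r)\one_A(\hat z)+N(r)e^{-L/2}.
\end{equation}
The three terms cover the cases $\hat z\in Z\setminus A$, $\hat z\in A$ and
$\hat z\notin Z$, in this order.

Now start the walk from $(x,t)$, where $-16r^2\le t\le-4r^2$. Let $\tau$ be an
independent random time such that $t+\tau$ is uniform on $[-2r^2,-r^2]$. Write
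$P,E$ for the joint law and its expectation, and put $W=e^{|X_\tau-x|/(2r)}$.
Lemma~\ref{lem:exp} gives $E[W^2]\le C$. Since $u$ is caloric,
\eqref{eq:cases} and the Cauchy--Schwarz inequality yield
\begin{align*}
e^{|x|/(2r)}u(x,t)
&\le E\bigl[We^{|X_\tau|/(2r)}u(\hat X_\tau)\bigr]\\
&\le C\lambda e^{L/2}m(Kr)
 +CN(r)\bigl(P(\hat X_\tau\in A)^{1/2}+e^{-L/2}\bigr).
\end{align*}
By Lemma~\ref{lem:occ} and \eqref{eq:A},
$P(\hat X_\tau\in A)\le C(L^{d+2}/\log\lambda)^{1/(d+1)}$. The constants $C$ in
these bounds do not depend on $L$ or $\lambda$. Choose first $L$ and then
$\lambda$ so large that the coefficient of $N(r)$ is at most $c_0/2$. Taking
the supremum over $(x,t)$ gives \eqref{eq:recursion}.
\end{proof}

\section{Proof of the local limit theorem (Theorem~\ref{thm:llt})}
\label{sec:llt}

Fix an environment $\omega$ for which the conclusions of
Theorem~\ref{thm:clt}(b) and Remark~\ref{rm:rho} hold. Put
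$\alpha=\log_2(1/c_0)$.

\begin{lemma}\label{lem:q}
There is $s_0(\omega)$ such that for all $s\ge s_0$, $1\le r\le\sqrt s$ and
$x,y\in\Z^d$,
\[
s^{d/2}q^\omega(x,s-r^2;y,s)
\le C\Bigl(\frac{|y|+\sqrt s}{r}\Bigr)^{\alpha}e^{-|x-y|/r}.
\]
\end{lemma}

\begin{proof}
Let $j\ge0$ be the smallest integer with $2^jr\ge|y|+\sqrt s$, and put
$R=2^jKr$. By Theorem~\ref{thm:kernel},
\[
p^\omega(x,s-r^2;\hat y)\le C2^{j\alpha}e^{-|x-y|/r}m(R).
\]
Integrating \eqref{eq:inv} over $t\in[s-3R^2,s-2R^2]$ gives
$m(R)\int_{D_R(\hat y)}\rho_\omega\le R^2\rho_\omega(\hat y)$. Since
$|y|+\sqrt s\le R/4$, the set $D_R(\hat y)$ contains
$B_{R/2}\times[-\frac52R^2,-2R^2]$, which depends only on $R$. By
Remark~\ref{rm:rho}(ii), the integral of $\rho_\omega$ over this last set is at
least $cR^{d+2}$ for all large $R$. Hence, for large $s$,
$m(R)\le CR^{-d}\rho_\omega(\hat y)\le Cs^{-d/2}\rho_\omega(\hat y)$.
\end{proof}

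\begin{proof}[Proof of Theorem~\ref{thm:llt}]
We will show that
\begin{equation}\label{eq:goal}
\lim_{r\to\infty}\ \sup_{y\in\Z^d}
\bigl|r^dq^\omega(\hat0;y,r^2)-p_1^\Sigma(y/r)\bigr|=0.
\end{equation}
The theorem follows on taking $r=n\sqrt t$ and $y=\floor{nx}$, because
$p_t^\Sigma(x)=t^{-d/2}p_1^\Sigma(x/\sqrt t)$, $t^{-d/2}\le T^{-d/2}$, and
$p_1^\Sigma$ is uniformly continuous.

Let $\hat y_n=(y_n,r_n^2)$ be any sequence with $r_n\to\infty$. It is enough to
find a subsequence along which the difference in \eqref{eq:goal} tends to $0$.
If $|y_n|/r_n\to\infty$, both terms tend to $0$, the first by
Lemma~\ref{lem:q} with $x=0$ and $r=r_n$. So we may assume that
$y_n/r_n\to\xi\in\R^d$. Define
\[
U_n(z,t)=r_n^d\,q^\omega(\floor{r_nz},r_n^2t;\hat y_n),
\qquad(z,t)\in\R^d\times[0,1).
\]
We must show that $U_n(0,0)\to p_1^\Sigma(\xi)$ along a subsequence.

First we extract a limit. Apply Lemma~\ref{lem:q} with $r=r_n\sqrt{1-t}$. For
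each $b<1$ and all sufficiently large $n$, this gives
\begin{equation}\label{eq:dom}
U_n(z,t)\le C\Bigl(\frac{1+|\xi|}{\sqrt{1-t}}\Bigr)^{\alpha}
\exp\Bigl(-\frac{|z-\xi|}{\sqrt{1-t}}\Bigr)
\qquad\text{on }\R^d\times[0,b].
\end{equation}
In particular, if $b<b'<1$, the caloric functions
$r_n^dq^\omega(\cdot,\hat y_n)$ are bounded on $\Z^d\times[0,b'r_n^2]$,
uniformly for large $n$. Corollary~\ref{cor:cont} with $R=r_n\sqrt{b'-b}$ then
shows that
\[
\lim_{\epsilon\to0}\ \limsup_{n\to\infty}\
\sup_{\substack{|z-z'|+|t-t'|\le\epsilon\\ t,t'\in[0,b]}}
|U_n(z,t)-U_n(z',t')|=0.
\]
By the Arzel\`a--Ascoli argument, a subsequence of $(U_n)$ converges locally
uniformly on $\R^d\times[0,1)$ to a continuous function $U\ge0$. By
\eqref{eq:dom}, the convergence is uniform on each $\R^d\times[0,b]$, and $U$
obeys the bound in \eqref{eq:dom} for all $t<1$.

Next we pass to the limit in the two sums of \eqref{eq:ratio}. For
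$t,b\in(0,1)$, the Markov property and \eqref{eq:inv} say that
\[
U_n(0,0)=E_\omega^{\hat0}\bigl[U_n(X_{r_n^2t}/r_n,t)\bigr],
\qquad
\int_{\R^d\times[0,b]}U_n\dd\nu_{r_n}=b.
\]
The first identity and Theorem~\ref{thm:clt}(b) give
\begin{equation}\label{eq:value}
U(0,0)=\int_{\R^d}U(z,t)\,p_t^\Sigma(z)\dd z,\qquad0<t<1.
\end{equation}
In the second identity, $\nu_{r_n}$ converges vaguely to Lebesgue measure by
Remark~\ref{rm:rho}(ii). The same remark shows that, for large $r$ and all
$k\ge1$,
\[
\nu_r([-k,k]^d\times[0,1])
\le k^{d+2}\nu_{kr}([-1,1]^d\times[0,1])\le Ck^{d+2}.
\]
Together with \eqref{eq:dom}, this makes the contribution of large $|z|$
uniformly small. Hence $\int_0^b\int_{\R^d}U\dd z\dd t=b$. The inner integral
is continuous in $t$, so
\begin{equation}\label{eq:mass}
\int_{\R^d}U(z,t)\dd z=1,\qquad0<t<1.
\end{equation}

Finally, let $t\uparrow1$. By \eqref{eq:mass}, $U(z,t)\dd z$ is a probability
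measure. By \eqref{eq:dom}, its mass outside any neighborhood of $\xi$ tends to
$0$. Therefore \eqref{eq:value} gives $U(0,0)=p_1^\Sigma(\xi)$, as required.
\end{proof}

\section{Auxiliary probability estimates}\label{sec:aux}

The three estimates below are classical in nature; compare
\cite[Section~6 and Appendix]{DG}. We give short proofs of the forms used
above. They hold for every $\omega\in\Omega_\kappa$ and every starting point
$\hat x=(x,t)$.

\begin{lemma}\label{lem:exp}
If $r\ge1$ and $0\le\tau\le16r^2$, then
$E_\omega^{\hat x}[e^{|X_\tau-x|/r}]\le C$.
\end{lemma}

\begin{proof}
For $|\lambda|\le d$ we have
$\cL_\omega e^{\lambda x_i}=2a_i(\cosh\lambda-1)e^{\lambda x_i}
\le C\lambda^2e^{\lambda x_i}$. Thus
$\exp(\lambda(X_\tau-x)\cdot e_i-C\lambda^2\tau)$ is a supermartingale. Take
$\lambda=\pm d/r$ and use
$e^{|z|/r}\le\sum_i(e^{dz_i/r}+e^{-dz_i/r})$.
\end{proof}

\begin{lemma}\label{lem:ball}
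There is $c_0=c_0(d,\kappa)\in(0,1)$ such that
$P_\omega^{\hat x}(X_\tau\in B_r(z))\ge c_0$ whenever $r\ge1/2$,
$z\in B_{2r}(x)$ and $r^2\le\tau\le9r^2$.
\end{lemma}

\begin{proof}
We may take $z=0$ and $t=0$. Put $\mu=\gamma/\kappa$, and fix
$\epsilon\in(0,1)$ so small that
\[
c_1:=(\epsilon/10)^\mu e^{-4/\kappa}-e^{-1/(\kappa\epsilon)}>0.
\]
If $\kappa\epsilon r^2<1$, the claim follows from \eqref{eq:path}. Otherwise we
use the standard Gaussian barrier
\[
\psi(y,s)=\sigma^{-\mu}e^{-b|y|^2},\qquad
\sigma=\epsilon r^2+\tau-s,\quad b=\frac1{\kappa\sigma}\le1,\quad
0\le s\le\tau.
\]
We have
\[
\nabla_i^2\psi/\psi=2e^{-b}\cosh(2by_i)-2
\ge e^{-b}(2+4b^2y_i^2)-2\ge b^2y_i^2-2b
\]
and $\partial_s\psi/\psi=\gamma b-\kappa b^2|y|^2$. Hence
$\cL_\omega\psi\ge0$, and
\[
(10r^2)^{-\mu}e^{-4/\kappa}\le\psi(x,0)
\le E_\omega^{\hat x}[\psi(\hat X_\tau)]
\le(\epsilon r^2)^{-\mu}
\bigl(P_\omega^{\hat x}(X_\tau\in B_r)+e^{-1/(\kappa\epsilon)}\bigr).
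\]
So the probability is at least $c_1$.
\end{proof}

The last lemma is a lattice form of Krylov's estimate \cite{Kry}; see
\cite{Tso,KT,DGR} for related maximum principles. We prove it by sliding
paraboloids, as in \cite{Sav,Wan}. As is usual on the lattice, a bound on the
sides of a box replaces the area formula.

\begin{lemma}\label{lem:occ}
For $r>0$ and measurable $A\subset\Z^d\times\R$,
\[
\frac1{r^2}\int_0^{r^2}P_\omega^{\hat x}(\hat X_\tau\in A)\dd\tau
\le C\Bigl(\frac{|A|}{r^{d+2}}\Bigr)^{1/(d+1)}.
\]
\end{lemma}

\begin{proof}
We may take the starting point to be $\hat0$. Call the left side $M$, and
assume $M>0$. The function
\[
v(x,t)=\int_0^{r^2-t}P_\omega^{x,t}(\hat X_\tau\in A)\dd\tau,
\qquad0\le t\le r^2,
\]
is bounded and uniformly Lipschitz in $t$, and it solves the backward equation
$\cL_\omega v=-\one_A$ for a.e.\ $t$. Put $\beta=M/(2+2\gamma)$ and, for
$\xi\in\R^d$,
\[
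h(\xi,t)=\max_{x\in\Z^d}\bigl\{v(x,t)-\beta|x-\xi|^2\bigr\}
-\gamma\beta(r^2-t).
\]
Then $h$ is Lipschitz in $t$ and $h(\xi,r^2)\le0$. The choice $x=0$ shows that
$h(\xi,0)\ge Mr^2/2$ for $|\xi|\le r$. Therefore
\begin{equation}\label{eq:h}
cMr^{d+2}\le\int_{\R^d}\int_0^{r^2}(-\partial_th)^+\dd t\dd\xi.
\end{equation}

Let $S(x,t)$ be the set of $\xi$ for which the maximum is attained at $x$.
Comparing $x$ with $x\pm e_i$, we find that every $\xi\in S(x,t)$ satisfies
\[
v(x+e_i,t)-v(x,t)-\beta\le2\beta(x_i-\xi_i)\le v(x,t)-v(x-e_i,t)+\beta.
\]
So $S(x,t)$, if nonempty, lies in a box with sides
$l_i=1-\nabla_i^2v(x,t)/(2\beta)\ge0$.

Fix $\xi$. For a.e.\ $t$, the derivative of the maximum equals the derivative
of any term that attains it. Thus, if $\xi\in S(x,t)$,
\[
-\partial_th(\xi,t)
=\one_A(x,t)+2\beta\sum_ia_i(x,t)(1-l_i)-\gamma\beta
\le\one_A(x,t)-2\beta\kappa\sum_il_i.
\]
This is at most $1$. It is positive only if $(x,t)\in A$ and every $l_i$ is
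less than $1/(2\beta\kappa)$, in which case $S(x,t)$ has volume at most
$(2\beta\kappa)^{-d}$. Integrating first in $\xi$, we see that the right side
of \eqref{eq:h} is at most $(2\beta\kappa)^{-d}|A|$. Hence
$M^{d+1}r^{d+2}\le C|A|$.
\end{proof}

\appendix
\section{Appendix: the properties in Remark~\ref{rm:rho}}

\begin{proof}[Proof of (ii)]
We use Tempelman's ergodic theorem \cite[Chapter~6]{Kre} in the following form.
If $f\in L^1(\PP)$ and $(I_n)$ is an increasing sequence of bounded boxes in
$\Z^d\times\R$ whose side lengths all tend to infinity, then
$|I_n|^{-1}\int_{I_n}f(\theta_{\hat x}\omega)\to E_\PP[f]$ almost surely.

Apply this to $f=\rho$ and to the images under $(z,t)\mapsto(nz,n^2t)$ of a
rational box with the origin in its interior. This proves (ii) for such boxes
and integer $r$. As $\rho\ge0$, monotonicity extends it to real $r$ and to all
boxes with the origin in their interior. The indicator of any bounded box is a
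finite signed sum of indicators of these.
\end{proof}

\begin{proof}[Proof of (i)]
Let $f$ be bounded and measurable, and let $\tau>0$. The invariance of $\QQ$
and the stationarity of $\PP$ give
\[
E_\PP[\rho f]
=\sum_xE_\PP\bigl[\rho(\omega)\,p^\omega(\hat0;-x,\tau)\,
 f(\theta_{-x,\tau}\omega)\bigr]
=E_\PP\Bigl[f(\omega)\sum_x\rho_\omega(x,-\tau)\,
 p^\omega(x,-\tau;\hat0)\Bigr].
\]
So \eqref{eq:inv} holds almost surely for each fixed $y$ and $t<s$. By Fubini's
theorem, almost surely it holds for all $y$, all integers $t$, and all $s>t$
outside a null set that contains no integer.

Redefine $\rho_\omega(y,s)$ as the right side of \eqref{eq:inv}, with any
integer $t<s$. This changes $\rho_\omega$ only on that null set of times. By
the Chapman--Kolmogorov equation, the choice of $t$ does not matter, and
\eqref{eq:inv} now holds for all real $t<s$. Since $p^\omega>0$, finiteness at
integer times implies finiteness at all times. For the same reason, one zero of
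$\rho_\omega$ would force $\rho_\omega\equiv0$, contrary to (ii).

Finally, let $\Gamma(s)=2\sum_i\int_t^sa_i(y,t')\dd t'$. Splitting the paths in
\eqref{eq:inv} at their last jump gives
\[
e^{\Gamma(s)}\rho_\omega(y,s)=\rho_\omega(y,t)
+\int_t^se^{\Gamma(t')}\sum_{x:|x-y|=1}
\rho_\omega(x,t')\,\omega_{t'}(x,y)\dd t'.
\]
Thus $\rho_\omega$ is continuous in time. In particular it is the version used
in \cite{DG}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AFL} S.~Armstrong, B.~Fehrman, J.~Lin.
Green function and invariant measure estimates for nondivergence form elliptic
homogenization. arXiv:2211.13279.

\bibitem{BH} M.~T.~Barlow, B.~M.~Hambly.
Parabolic Harnack inequality and local limit theorem for percolation clusters.
\emph{Electron. J. Probab.} 14 (2009), no.~1.

\bibitem{Bau} P.~Bauman.
Positive solutions of elliptic equations in nondivergence form and their
adjoints. \emph{Ark. Mat.} 22 (1984), 153--173.

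\bibitem{BD} N.~Berger, J.-D.~Deuschel.
A quenched invariance principle for non-elliptic random walk in i.i.d.\
balanced random environment.
\emph{Probab. Theory Related Fields} 158 (2014), 91--126.

\bibitem{DeG} E.~De Giorgi.
Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali
multipli regolari.
\emph{Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat.} (3) 3 (1957), 25--43.

\bibitem{DG} J.-D.~Deuschel, X.~Guo.
Quenched local central limit theorem for random walks in a time-dependent
balanced random environment.
\emph{Probab. Theory Related Fields} 182 (2022), 111--156.
Numbering refers to arXiv:1710.05508.

\bibitem{DGR} J.-D.~Deuschel, X.~Guo, A.~F.~Ram\'irez.
Quenched invariance principle for random walk in time-dependent balanced random
environment.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 363--384.

\bibitem{DKL} H.~Dong, S.~Kim, S.~Lee.
Direct proofs of Harnack inequalities for elliptic and parabolic equations in
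double divergence form. arXiv:2612.16117.

\bibitem{Esc} L.~Escauriaza.
Bounds for the fundamental solution of elliptic and parabolic equations in
nondivergence form.
\emph{Comm. Partial Differential Equations} 25 (2000), 821--845.

\bibitem{GZ} X.~Guo, O.~Zeitouni.
Quenched invariance principle for random walks in balanced random environment.
\emph{Probab. Theory Related Fields} 152 (2012), 207--230.

\bibitem{KLS} S.~Kim, S.~Lee, G.~Sakellaris.
Two-sided Gaussian estimates for fundamental solutions of second-order
parabolic equations in non-divergence form.
\emph{J. Differential Equations} 468 (2026), Paper No.~114310.

\bibitem{Kre} U.~Krengel. \emph{Ergodic Theorems}. De Gruyter, Berlin, 1985.

\bibitem{Kry} N.~V.~Krylov.
Sequences of convex functions, and estimates of the maximum of the solution of
a parabolic equation. \emph{Sibirsk. Mat. Zh.} 17 (1976), 290--303.

\bibitem{KS} N.~V.~Krylov, M.~V.~Safonov.
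A property of the solutions of parabolic equations with measurable
coefficients. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 44 (1980), 161--175.

\bibitem{KT} H.-J.~Kuo, N.~S.~Trudinger.
Evolving monotone difference operators on general space-time meshes.
\emph{Duke Math. J.} 91 (1998), 587--607.

\bibitem{Law} G.~F.~Lawler.
Weak convergence of a random walk in a random environment.
\emph{Comm. Math. Phys.} 87 (1982), 81--87.

\bibitem{Mus} S.~Mustapha.
Gaussian estimates for spatially inhomogeneous random walks on $\Z^d$.
\emph{Ann. Probab.} 34 (2006), 264--283.

\bibitem{PV} G.~C.~Papanicolaou, S.~R.~S.~Varadhan.
Diffusions with random coefficients. In \emph{Statistics and Probability:
Essays in Honor of C.~R.~Rao}, North-Holland, 1982, 547--552.

\bibitem{SY} M.~V.~Safonov, Y.~Yuan.
Doubling properties for second order parabolic equations.
\emph{Ann. of Math.} 150 (1999), 313--327.

\bibitem{Sav} O.~Savin.
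Small perturbation solutions for elliptic equations.
\emph{Comm. Partial Differential Equations} 32 (2007), 557--578.

\bibitem{Sen} A.~Sen.
A global proof of the weak Harnack inequality for parabolic equations in
non-divergence form. arXiv:2606.05063.

\bibitem{Ste} M.~Stenlund.
A local limit theorem for random walks in balanced environments.
\emph{Electron. Commun. Probab.} 18 (2013), no.~19.

\bibitem{Tso} K.~Tso.
On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic
equations. \emph{Comm. Partial Differential Equations} 10 (1985), 543--553.

\bibitem{Wan} Y.~Wang.
Small perturbation solutions for parabolic equations.
\emph{Indiana Univ. Math. J.} 62 (2013), 671--697.

\end{thebibliography}
\end{document}
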